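\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\p}{\partial}
\newcommand{\ve}{\epsilon}
\newcommand{\lm}{\lambda}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\Lie}{\mathcal L}
\newcommand{\e}{\mathbf e}
\newcommand{\tpsi}{\tilde\psi}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}

\newenvironment{prf}[1][Proof]{\noindent{\it #1.}\ }{\hfill$\Box$\par\medskip}

\begin{document}

\title{A short proof of the quasitriviality theorem for semisimple
bihamiltonian structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dubrovin, Liu and Zhang proved that every deformation of a semisimple
bihamiltonian structure of hydrodynamic type is removed by a transformation
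rational in the derivatives, whose $\ve^k$ term involves derivatives of order
at most $[3k/2]$. We give an elementary proof of this theorem, including the
bound. An infinitesimal deformation is divided, with remainder, by the
undeformed pair of operators. Testing the Jacobi identity on the Casimirs of
the pencil shows that the remainder is zero. For $k\ge2$ the required change
of variables is then obtained from the quotient by a closed formula.
\end{abstract}

\tableofcontents

\section{Introduction}

The dispersive terms of an evolutionary PDE can sometimes be removed by a
formal change of variables that is singular where the solution fails to be
monotone. For example, the substitution
\[
w=v+\frac{\ve^2}{24}\,\p_x^2\log v_x+O(\ve^4)
\]
takes solutions of $v_t+vv_x=0$ to solutions of the KdV equation
$w_t+ww_x+\frac{\ve^2}{12}w_{xxx}=0$ \cite{BGI,DZ}. The main theorem of
\cite{DLZ} says that such a substitution exists for every semisimple
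bihamiltonian structure. We begin by recalling the statement.

Let $w=(w^1,\dots,w^n)$ range over a domain $B$. Denote the jet variables by
$w^{i,s}=\p_x^sw^i$ and put $\deg w^{i,s}=s$. We consider pairs of Poisson
brackets $\{w^i(x),w^j(y)\}_a=\Pi_a^{ij}\,\delta(x-y)$, where
\begin{equation}\label{pencil}
\Pi_a=P_a+\sum_{k\ge1}\ve^kQ_a^{[k]},\qquad
Q_a^{[k]}=\sum_{l=0}^{k+1}A_{k,l;a}\,\p_x^l,\qquad a=1,2,
\end{equation}
and $\Pi_2-\lm\Pi_1$ is Poisson for every constant $\lm$. The entries of the
matrix $A_{k,l;a}$ are polynomials of degree $k+1-l$ in the derivatives, with
coefficients in $C^\infty(B)$. The leading terms are of hydrodynamic type:
\[
P_a^{ij}=g_a^{ij}(w)\,\p_x+\sum_l b^{ij}_{l;a}(w)\,w^l_x .
\]

\begin{dfn}
The structure (\ref{pencil}) is {\em semisimple} if the $n$ roots
$u^1,\dots,u^n$ of $\det(g_2-\lm g_1)$ are real and pairwise distinct, and form
a system of coordinates on $B$. They are called the {\em canonical coordinates}.
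\end{dfn}

In these coordinates \cite{Fer}
\begin{equation}\label{diag}
g_1=\diag(f^i),\qquad g_2=\diag(u^if^i),\qquad f^i(u)\ne0 .
\end{equation}
As in \cite{DLZ}, the setting is local and $B$ is a ball. To be definite, we
take it to be a ball in the canonical coordinates. The shape of $B$ is used
only to remove the term linear in $\ve$, and for that step some condition on
the shape is necessary (Example 2 in Section \ref{sec-ex}).

\medskip
\noindent{\bf Quasitriviality Theorem} (Dubrovin, Liu, Zhang \cite{DLZ}).
{\em For every semisimple structure (\ref{pencil}) there is a transformation
\begin{equation}\label{qm}
w^i=v^i+\sum_{k\ge1}\ve^kF^i_k(v;v_x,\dots,v^{(m_k)}),\qquad \deg F^i_k=k,
\end{equation}
such that in the variables $v$ the two brackets are given by $P_1$ and $P_2$.
Moreover, with $u^i=u^i(v)$,
\[
F^i_k\in C^\infty(B)\big[v_x,\dots,v^{(m_k)}\big]
\big[(u^1_x\cdots u^n_x)^{-1}\big],\qquad m_k\le\Big[\frac{3k}2\Big].
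\]}

The notion of quasitriviality comes from \cite{DZ}, where it was established
for tau-symmetric structures. Liu and Zhang treated the case $n=1$ in
\cite{LZ0} and classified the quasitrivial deformations in \cite{LZ1}. The
proof in \cite{DLZ} is the only proof of the general statement known to us. It
first uses the vanishing of Poisson cohomology to normalize one bracket. It
then lowers the jet order of a cocycle one step at a time, by means of binomial
identities, with separate arguments for even, odd and small orders and for
logarithmic terms. Later, Carlet, Posthuma and Shadrin \cite{CPS} and Carlet,
Kramer and Shadrin \cite{CKS} studied the polynomial bihamiltonian cohomology
by spectral sequences. The second of these papers recovers the classification
of deformations without using quasitriviality.

The proof given here uses none of these results. Let $(Q_1,Q_2)$ be the lowest
nonzero term of the deformation, occurring with $\ve^k$. There are three steps.
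\begin{enumerate}
\item Comparison of leading coefficients gives $Q_a=LP_a+P_aL^*+R_a$, with one
differential operator $L$ and two matrices $R_a$.
\item The Jacobi identity, tested on the Casimirs of $P_2-\lm P_1$, gives
$R_a=0$. It also shows that $L^*$ takes the gradients of these Casimirs to
closed 1-forms.
\item For $k\ge2$ the term $(Q_1,Q_2)$ is removed by the flow of the vector
field
\[
Z=\frac1{k-1}\,L(x\,u_x).
\]
For $k=1$ one solves a classical linear system instead.
\end{enumerate}
The bound on $m_k$ is obtained by keeping track of the order of $L$.

Several ingredients have predecessors. Elimination order by order, and the
appearance of the divisors $u^i-u^j$ and $u^i_x$ in leading coefficients, are
in \cite{LZ1,DLZ}. The case $r=2$ of formula (\ref{symbol}) below occurs in
\cite{DLZ}, and so does the use of a system of Darboux type for $k=1$. The
poles of the Casimirs at $\lm=u^i$ are the basic tool in the analysis of the
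loop equation in \cite{DZ}. Dubrovin's $D$-operator \cite{Du} also describes a
deformation through a linear operator acting on the undeformed conservation
laws. Step 3 is Cartan's homotopy formula for the dilation of $x$; compare the
energy operator of \cite{LZ2}.

Section \ref{sec-basic} fixes the notation and collects the properties of the
Casimirs. The theorem is proved in Section \ref{sec-proof}, and Section
\ref{sec-ex} contains two examples. For completeness, the Appendix proves the
case of Darboux's existence theorem that we need.

\section{Poisson operators and the Casimirs of the pencil}\label{sec-basic}

We work in the canonical coordinates and write $\p_i=\p/\p u^i$. There is no
summation convention. Put
\[
\A=C^\infty(B)[u_x,u_{xx},\dots]\big[(u^1_x\cdots u^n_x)^{-1}\big].
\]
The {\em jet order} of a function is the order of the highest derivative on
which it depends. Vector fields and covectors are columns of $n$ elements of
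$\A$, and we allow the coefficients to be defined only on an open subset of $B$
when Casimirs are involved. Operators are matrices over $\A[\p_x]$, graded with
$\deg\p_x=1$. We write $\ord$ for the order in $\p_x$ and $*$ for the formal
adjoint.

We use the standard formal calculus of variations \cite[Chapters 5 and 7]{Ol}.
The linearization of a column $F$ is the operator with entries
$(\ell_F)_{ij}=\sum_s(\p F_i/\p u^{j,s})\,\p_x^s$. A vector field $Z$ acts on
functions by $Z(F)=\ell_FZ$, and on a skew-adjoint operator by
\begin{equation}\label{lie}
\Lie_Z\Pi=Z(\Pi)-\ell_Z\Pi-\Pi\,\ell_Z^* .
\end{equation}
Here $Z(\Pi)$ is obtained by applying $Z$ to the coefficients of $\Pi$. The
variational derivative $\delta$ satisfies
\begin{equation}\label{leib}
\delta\int\xi\cdot\eta\,dx=\ell_\xi^*\eta+\ell_\eta^*\xi .
\end{equation}
A covector $\eta$ is {\em closed} if $\ell_\eta=\ell_\eta^*$. Variational
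derivatives are closed, and closedness is independent of the coordinates.

Put $P_\lm=P_2-\lm P_1$, and use the subscript $\lm$ in the same way for other
pairs. On the set where all $u^i\ne\lm$, the metric $g_\lm$ is flat, and in its
flat coordinates $P_\lm$ is a constant invertible matrix times $\p_x$
\cite{DN}. A {\em flat covector} is a locally defined covector field $\psi(u)$
that is parallel for $g_\lm$, for some $\lm$. It satisfies $P_\lm\psi=0$ and is
locally the gradient of a Casimir of $P_\lm$. For each $\lm$ different from all
the $u^i$ at a given point, the value of $\psi$ at that point can be prescribed
arbitrarily.

\begin{lem}\label{lem-flat}
(a) $P_\lm$ is injective on homogeneous covectors of positive degree.

\noindent(b) $(\Lie_ZP_\lm)\psi=-P_\lm\,\delta\int Z\cdot\psi\,dx$ for every
vector field $Z$ and flat covector $\psi$.

\noindent(c) If $\Lie_{P_\lm\eta}P_\lm=0$, then $\eta$ is closed.
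\end{lem}

\begin{prf}
Use flat coordinates of $g_\lm$, in which $\psi$ is constant and $Z(P_\lm)=0$.
Part (a) holds because only constants are killed by $\p_x$. Part (b) follows
from (\ref{lie}) and (\ref{leib}). For (c), formula (\ref{lie}) gives
$\Lie_{P_\lm\eta}P_\lm=-P_\lm(\ell_\eta-\ell_\eta^*)P_\lm$, and the leading
coefficient of $P_\lm$ is invertible.
\end{prf}

Put $\gamma_{ij}=-\frac12\p_j\log|f^i|$. By the formulas for the Christoffel
symbols of a diagonal metric, the flat covectors are the solutions of
\begin{align}
\p_j\psi_i&=\gamma_{ij}\psi_i+\gamma_{ji}\psi_j\qquad(j\ne i),\label{off}\\
\p_i\psi_i&=\Big(\gamma_{ii}-\frac1{2(u^i-\lm)}\Big)\psi_i
-\sum_{j\ne i}\frac{(u^j-\lm)f^j}{(u^i-\lm)f^i}\,\gamma_{ij}\psi_j .\nonumber
\end{align}
Write this system as $\p_i\psi=\Gamma_i\psi$. Then
\begin{equation}\label{res}
\Gamma_i=\frac{N_i}{u^i-\lm}+(\text{a matrix independent of }\lm),
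\end{equation}
where $N_i$ vanishes outside its $i$-th row and has $(i,i)$ entry $-\frac12$.

Let $\Gamma=\sum_iu^i_x\Gamma_i$, and let $S$ be a matrix depending rationally
on $\lm$. For flat covectors $\psi,\tpsi$ with the same $\lm$ we have
\[
\begin{aligned}
\p_x(S\psi)&=(\nabla S)\psi,&\qquad \nabla S&=\p_xS+S\Gamma,\\
\p_x(\tpsi^TS\psi)&=\tpsi^T(\hat\nabla S)\psi,&
\hat\nabla S&=\p_xS+S\Gamma+\Gamma^TS .
\end{aligned}
\]
The second formula will be used only for skew-symmetric $S$, and then
$\hat\nabla S$ is skew-symmetric too.

Fix $i$, and let $\e_i$ be the $i$-th basis vector. If $S$ has a pole of order
at most $p$ at $\lm=u^i$, put
\[
\sigma_p(S)=\lim_{\lm\to u^i}(u^i-\lm)^p\,S\e_i .
\]
We have $N_i\e_i=-\frac12\e_i$, and $N_i^TS\e_i=0$ for skew-symmetric $S$
because $S^{ii}=0$. Hence both $\nabla$ and $\hat\nabla$ raise the order of the
pole by at most one, and both obey the rule
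\begin{equation}\label{pole}
\sigma_{p+1}(\nabla S)=-\big(p+\tfrac12\big)u^i_x\,\sigma_p(S),\qquad
\sigma_{p+1}(\hat\nabla S)=-\big(p+\tfrac12\big)u^i_x\,\sigma_p(S).
\end{equation}
The factor $p+\frac12$ is never zero.

\begin{lem}\label{lem-sep}
An operator $T$ that is independent of $\lm$ and kills all flat covectors, for
all $\lm$, is zero.
\end{lem}

\begin{prf}
Let $T=\sum_{s\le r}T_s\p_x^s$. Since $\psi$ is arbitrary at a point,
$\sum_sT_s\nabla^s(\mathrm{Id})=0$. Applying $\sigma_r$ and using (\ref{pole}),
we get $T_r\e_i=0$ for every $i$. So $T_r=0$, and we conclude by induction on
$r$.
\end{prf}

\begin{lem}\label{lem-D}
For every vector field $Z$ there is an operator $\D Z$, independent of $\lm$,
such that
\begin{equation}\label{defD}
\delta\int Z\cdot\psi\,dx=(\D Z)^*\psi
\end{equation}
for all flat covectors. It has the same degree as $Z$, and
\begin{equation}\label{formD}
\D Z=\ell_Z-\diag\big(Z^i/u^i_x\big)\,\p_x+(\text{\rm an operator of order }0).
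\end{equation}
In particular, the jet order of $Z$ is at most $\max(1,\ord\D Z)$. If $\D Z=0$,
then $Z^i=V^i(u)u^i_x$ for some functions $V^i$.
\end{lem}

\begin{prf}
The $i$-th component of the left side of (\ref{defD}) is
$(\ell_Z^*\psi)_i+\sum_jZ^j\p_i\psi_j$. Substitute
\[
\p_i\psi_i=\frac1{u^i_x}\Big(\p_x\psi_i-\sum_{j\ne i}u^j_x\,\p_j\psi_i\Big),
\]
and eliminate the remaining derivatives by (\ref{off}), which does not contain
$\lm$. This gives (\ref{defD}) and (\ref{formD}). If $\D Z=0$, then $Z$ has jet
order at most $1$ and $\p Z^i/\p u^j_x=\delta_{ij}Z^i/u^i_x$. So $Z^i/u^i_x$
depends on $u$ only.
\end{prf}

\section{Proof of the Quasitriviality Theorem}\label{sec-proof}

A {\em cocycle} is a pair $Q=(Q_1,Q_2)$ of skew-adjoint operators over $\A$ such
that $P_\lm+\ve Q_\lm$ is Poisson modulo $\ve^2$ for all $\lm$. Cocycles form a
linear space, which contains $(\Lie_ZP_1,\Lie_ZP_2)$ for every $Z$. A Poisson
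operator $\Pi$ is preserved by its Hamiltonian vector fields:
$\Lie_{\Pi\,\delta C}\Pi=0$. Take $\Pi=P_\lm+\ve Q_\lm$ and $\delta C=\psi$. The
term linear in $\ve$ reads
\begin{equation}\label{jac}
\Lie_{Q_\lm\psi}P_\lm=0\qquad\text{for every flat covector }\psi .
\end{equation}
This is the only property of cocycles that we shall use.

\begin{thm}\label{thm-inf}
Let $Q$ be a homogeneous cocycle of degree $k+1$, and let $\ord Q_a\le r$ with
$r\ge1$.

\noindent(i) If $k\ge2$, then $Q_a=-\Lie_ZP_a$, $a=1,2$, for a vector field
$Z\in\A^n$ of degree $k$ and of jet order at most $r$.

\noindent(ii) If $k=1$ and the coefficients of $Q$ are polynomial in the
derivatives, then the same holds with $Z^i=\sum_jZ^i_j(u)\,u^j_x$.
\end{thm}

The proof rests on three lemmas. The first does not involve the Jacobi
identity.

\begin{lem}\label{lem-div}
Any two skew-adjoint operators $Q_1,Q_2$ of degree $k+1$ and order at most $r$
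can be written as
\begin{equation}\label{div}
Q_a=LP_a+P_aL^*+R_a,\qquad a=1,2,
\end{equation}
where $L$ has degree $k$ and order at most $r$, and $R_1,R_2$ are
skew-symmetric matrices over $\A$ of degree $k+1$.
\end{lem}

\begin{prf}
For $r=0$ take $L=0$. For $r\ge1$ we lower the order by subtracting pairs of
the form $LP_a+P_aL^*$. Let $q_a$ be the coefficient of $\p_x^r$ in $Q_a$, so
that $q_a^T=(-1)^{r-1}q_a$.

We first arrange that
\begin{equation}\label{dg}
q_2^{ii}=u^iq_1^{ii}\qquad\text{for all }i .
\end{equation}
For even $r$ both sides are zero. For odd $r$ take $L=\diag(h_i)\,\p_x^r$. The
terms of order $r+1$ in $LP_a+P_aL^*$ cancel. By (\ref{diag}) and
skew-adjointness, $P_2^{ii}=u^iP_1^{ii}+\frac12f^iu^i_x$. Therefore
\begin{align*}
&(LP_2+P_2L^*)^{ii}-u^i(LP_1+P_1L^*)^{ii}\\
&\qquad=[h_i\p_x^r,u^i]\,P_1^{ii}
+\tfrac12\big(h_i\p_x^r\circ f^iu^i_x-f^iu^i_x\,\p_x^r\circ h_i\big)\\
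&\qquad=r\,h_if^iu^i_x\,\p_x^r+\text{lower order terms}.
\end{align*}
So the choice $h_i=(q_2^{ii}-u^iq_1^{ii})/(rf^iu^i_x)$ achieves (\ref{dg}).

Now assume (\ref{dg}) and take $L=M\p_x^{r-1}$, where
\begin{equation}\label{symbol}
M_{ij}=\frac{q_2^{ij}-u^iq_1^{ij}}{f^j\,(u^j-u^i)}\quad(i\ne j),\qquad
M_{ii}=\frac{q_1^{ii}}{2f^i}.
\end{equation}
The coefficient of $\p_x^r$ in $LP_a+P_aL^*$ is
$Mg_a+(-1)^{r-1}g_aM^T=q_a$. After the subtraction the order is at most $r-1$.
\end{prf}

\begin{lem}\label{lem-rem}
If $Q$ is a cocycle and $k\ge1$, then $R_1=R_2=0$ in (\ref{div}). For every
flat covector $\psi$, the covector $\eta=L^*\psi$ is closed and satisfies
$Q_\lm\psi=P_\lm\eta$.
\end{lem}

\begin{prf}
By (\ref{div}), $Q_\lm\psi=P_\lm\eta+R_\lm\psi$. Once we know that $R_a=0$, the
closedness of $\eta$ follows from (\ref{jac}) and Lemma \ref{lem-flat}(c).

Let $\tpsi$ be another flat covector with the same $\lm$. Apply the operator
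(\ref{jac}) to $\tpsi$. Parts (b) and (a) of Lemma \ref{lem-flat} give
$\delta\int\tpsi\cdot Q_\lm\psi\,dx=0$. Since $\tpsi\cdot P_\lm\eta$ is a total
derivative, we obtain
\[
\delta\int\tpsi^TR_\lm\psi\,dx=0 .
\]
Suppose that $(R_1,R_2)\ne0$, and let $m$ be its jet order. The degree is
positive, so $m\ge1$. As $\psi$ and $\tpsi$ are arbitrary at a point, the last
equation says that for every $l$
\begin{equation}\label{EL}
\p_lR_\lm+R_\lm\Gamma_l+\Gamma_l^TR_\lm
+\sum_{s=1}^m(-\hat\nabla)^s\,\frac{\p R_\lm}{\p u^{l,s}}=0 .
\end{equation}
Consider the columns $\rho_i=(R_2-u^iR_1)\e_i$. By skew-symmetry,
\[
(u^j-u^i)R_1^{ji}=\rho_i^j+\rho_j^i,\qquad R_2^{ji}=\rho_i^j+u^iR_1^{ji},
\]
so the collection $(\rho_1,\dots,\rho_n)$ is also nonzero and of jet order $m$.
Apply $\sigma_m$ at $\lm=u^i$ to (\ref{EL}), using (\ref{res}) and
(\ref{pole}).

If $m\ge2$, only the term $s=m$ contributes. It gives
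$\p\rho_i/\p u^{l,m}=0$ for all $i$ and $l$, a contradiction.

If $m=1$, we get $u^i_x\,\p\rho_i/\p u^l_x=\delta_{il}\,\rho_i$. Multiply by
$u^l_x$ and sum over $l$. Since $\rho_i$ has degree $k+1$, Euler's identity
gives $(k+1)\rho_i=\rho_i$. So all $\rho_i$ vanish, again a contradiction.
\end{prf}

\begin{lem}\label{lem-fin}
If, in the situation of Lemma \ref{lem-rem}, $L=\D Z$ for a vector field $Z$ of
degree $k$, then $Q_a=-\Lie_ZP_a$.
\end{lem}

\begin{prf}
The pair $Q'_a=Q_a+\Lie_ZP_a$ is a cocycle of degree $k+1$. By Lemma
\ref{lem-flat}(b) and (\ref{defD}), $Q'_\lm\psi=P_\lm(L-\D Z)^*\psi=0$. Lemmas
\ref{lem-div} and \ref{lem-rem}, applied to $Q'$, give $Q'_a=L'P_a+P_aL'^*$
with $P_\lm L'^*\psi=0$. Then $L'=0$ by Lemmas \ref{lem-flat}(a) and
\ref{lem-sep}.
\end{prf}

It remains to solve the equation $\D Z=L$.

\medskip
\begin{prf}[Proof of Theorem \ref{thm-inf}(i)]
Write $L=\sum_sL_s\p_x^s$ and put
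\begin{equation}\label{Z}
W=L(u_x),\qquad Z=\frac1{k-1}\sum_{s\ge1}s\,L_s\,u^{(s)} .
\end{equation}
These vector fields have degrees $k+1$ and $k$, and $L(xu_x)=xW+(k-1)Z$. The
covector $\eta=L^*\psi$ has degree $k$, so
\[
\ell_\eta(u_x)=\p_x\eta,\qquad \ell_\eta(xu_x)=x\,\p_x\eta+k\eta .
\]
Since $\ell_\eta^*=\ell_\eta$, formula (\ref{leib}) gives
\begin{align*}
\delta\int L(u_x)\cdot\psi\,dx&=\delta\int u_x\cdot\eta\,dx
=\ell_\eta(u_x)-\p_x\eta=0,\\
\delta\int L(xu_x)\cdot\psi\,dx&=\delta\int xu_x\cdot\eta\,dx
=\ell_\eta(xu_x)-\p_x(x\eta)=(k-1)\eta .
\end{align*}
By the first line and Lemma \ref{lem-sep}, $\D W=0$. As $\deg W\ne1$, Lemma
\ref{lem-D} shows that $W=0$. The second line now reads
$(\D Z)^*\psi=L^*\psi$, so $\D Z=L$. Lemma \ref{lem-fin} gives
$Q_a=-\Lie_ZP_a$. By Lemma \ref{lem-D}, the jet order of $Z$ is at most
$\max(1,\ord L)\le r$.
\end{prf}

\begin{prf}[Proof of Theorem \ref{thm-inf}(ii)]
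Here $\ord Q_a\le2$, and the coefficients of $\p_x^2$ depend on $u$ only. The
proof of Lemma \ref{lem-div} therefore produces $L=L_1\p_x+L_0$, where the
off-diagonal entries of $L_1$ are the functions of $u$ given by (\ref{symbol}).

The vector field $P_\lm\eta=Q_\lm\psi$ is polynomial of degree $2$. Comparing
the highest derivatives, we see that $\eta$ has jet order at most $1$ and that
$\p\eta_i/\p u^j_x$ depends on $u$ only. Since $\deg\eta=1$,
\begin{equation}\label{omega}
\eta_i=\sum_j\omega_{ij}(u)\,u^j_x .
\end{equation}
For such a covector, closedness means that
\begin{equation}\label{closed}
\omega_{ij}=-\omega_{ji},\qquad
\p_l\omega_{ij}+\p_i\omega_{jl}+\p_j\omega_{li}=0 .
\end{equation}
By (\ref{defD}), properties (\ref{omega}) and (\ref{closed}) persist when we
subtract from $L$ any operator $\D Z$ with $Z$ linear in $u_x$. We shall reduce
$L$ to zero by two such subtractions; Lemma \ref{lem-fin} then finishes the
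proof.

First take $Z^i=\sum_{j\ne i}(L_1)_{ij}u^j_x$. By (\ref{formD}), this makes
$L_1$ diagonal. The skew-symmetry of $\omega$ gives $u_x^TL^*\psi=0$, so
$u_x^TL^*=0$ by Lemma \ref{lem-sep}, and hence $L_1=0$. Thus
$\omega_{ij}=\sum_lc^l_{ij}(u)\psi_l$, with coefficients $c^l_{ij}=-c^l_{ji}$
independent of $\lm$. For distinct $i,j,l$, only the first term of the cyclic
sum in (\ref{closed}) can have a pole at $\lm=u^l$, and applying $\sigma_1$
there gives $c^l_{ij}=0$. With $c_{ij}=c^i_{ij}$ we are left with
$\omega_{ij}=c_{ij}\psi_i-c_{ji}\psi_j$.

Next take $Z^i=V^i(u)u^i_x$. This subtracts
$\p_i(V^j\psi_j)-\p_j(V^i\psi_i)$ from $\omega_{ij}$. By (\ref{off}), the result
is $E_{ij}\psi_i-E_{ji}\psi_j$, where
\begin{equation}\label{E}
E_{ij}=\p_jV^i-\gamma_{ij}(V^j-V^i)+c_{ij},\qquad i\ne j .
\end{equation}
It satisfies (\ref{closed}) for any choice of $V$. For distinct $i,j,l$, the
coefficient of $\psi_i$ in the cyclic sum gives
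\begin{equation}\label{compat}
\p_lE_{ij}-\p_jE_{il}=\gamma_{ij}(E_{il}-E_{jl})-\gamma_{il}(E_{ij}-E_{lj}).
\end{equation}
So the linear system $E_{ij}=0$ is compatible. By Darboux's theorem (Lemma
\ref{lem-darboux}) it has a smooth solution $V$ on $B$. For this $V$ the
remaining operator is zero by Lemma \ref{lem-sep}.
\end{prf}

\begin{prf}[Proof of the Quasitriviality Theorem]
The substitution $u\mapsto\exp(\ve^kZ)u$ replaces $\Pi_a$ by
$\exp(\ve^k\Lie_Z)\Pi_a$. If $\deg Z=k$, it preserves the homogeneity of the
terms of (\ref{pencil}). The lowest nonzero term of a deformation is always a
cocycle.

By Theorem \ref{thm-inf}(ii), a vector field $Z_1$ linear in $u_x$ removes the
term $Q^{[1]}$. The new coefficients are still polynomial, so
$\ord Q^{[l]}_a\le l+1\le3l/2$ for $l\ge2$. Suppose that, for some $k\ge2$, we
have reached
\begin{equation}\label{ind}
\Pi_a=P_a+\sum_{l\ge k}\ve^lQ_a^{[l]},\qquad \ord Q_a^{[l]}\le\frac{3l}2,
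\end{equation}
with coefficients in $\A$. Theorem \ref{thm-inf}(i) provides $Z_k$ of degree
$k$ and jet order at most $3k/2$ with $\Lie_{Z_k}P_a=-Q_a^{[k]}$. Then
\[
\exp(\ve^k\Lie_{Z_k})\Pi_a=P_a
-\sum_{j\ge1}\frac{\ve^{jk}}{j!}\,\Lie_{Z_k}^{\,j-1}Q_a^{[k]}
+\sum_{j\ge0}\sum_{l\ge k}\frac{\ve^{jk+l}}{j!}\,\Lie_{Z_k}^{\,j}Q_a^{[l]} .
\]
The terms with $\ve^k$ cancel. By (\ref{lie}), $\Lie_{Z_k}$ raises the order of
an operator by at most $3k/2$. Hence (\ref{ind}) holds with $k+1$ in place of
$k$.

Let $v=\varphi(u)$ express the original coordinates through the canonical ones.
The composition of all the substitutions is
\[
w=\cdots\exp(\ve^3Z_3)\exp(\ve^2Z_2)\exp(\ve Z_1)\,\varphi(u).
\]
It converges $\ve$-adically and reduces $\Pi_a$ to $P_a$. Its coefficient $F_k$
is a linear combination of expressions $Z_{k_1}\cdots Z_{k_p}\varphi$ with
$k_1+\dots+k_p=k$. These lie in $\A^n$ and have degree $k$. Each $Z_j$ raises
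the jet order of a function by at most $3j/2$, so $m_k\le[3k/2]$.
\end{prf}

\section{Examples and concluding remarks}\label{sec-ex}

\noindent{\em Example 1.} For the KdV pencil we have $P_1=\p_x$,
$P_2=u\p_x+\frac12u_x$, $Q_1^{[2]}=0$ and $Q_2^{[2]}=3c\,\p_x^3$. With
$y=u_{xx}/u_x$, the quotient in (\ref{div}) is
\[
L=c\,\p_x\circ\Big(\p_x\circ\frac1{u_x}\,\p_x-\frac{y_x}{u_x}\Big).
\]
One finds $L(u_x)=0$ and $Z_2=L(xu_x)=c\,y_x=c\,\p_x^2\log u_x$. For $c=1/24$
this is the substitution quoted in the Introduction.

\medskip
The same lemmas describe the symmetries of the undeformed pencil. If $W$ is
homogeneous of positive degree and $\Lie_WP_1=\Lie_WP_2=0$, then $\D W=0$ by
Lemmas \ref{lem-flat} and \ref{lem-sep}. By Lemma \ref{lem-D} and the
computation leading to (\ref{E}), this means that
\begin{equation}\label{sym}
W^i=V^i(u)u^i_x,\qquad \p_jV^i=\gamma_{ij}(V^j-V^i)\quad(i\ne j).
\end{equation}
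Conversely, every such $W$ is a symmetry, by Lemma \ref{lem-fin} with $Q=0$. In
particular there are no symmetries of degree greater than one. So (\ref{qm})
also reduces every system that is Hamiltonian for both brackets to its
dispersionless limit, as was shown in \cite{DLZ}.

Theorem \ref{thm-inf}(i) involves no integration. If $Q^{[1]}=0$, the reducing
transformation therefore exists on a domain $B$ of any shape. When
$Q^{[1]}\ne0$, it is not enough that $B$ be diffeomorphic to a ball.

\medskip
\noindent{\em Example 2.} Let $n=2$ and $f^1=f^2=1$, and put $s=u^1-1$,
$t=u^2-3$. Let $B$ be the disc $s^2+t^2<1$ with the slit $\{t=0,\ s\ge0\}$
removed. Choose a smooth function $\chi$ equal to $0$ on $(-\infty,-1]$ and to
$1$ on $[1,\infty)$. On the half-disc $s<0$ consider
\[
Z=\big(s^{-1}\chi(t/s)\,u^1_x,\ 0\big).
\]
Near each point of $B$ with $s=0$ this field has the form (\ref{sym}). Hence
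$\exp(-\ve\Lie_Z)P_a$, extended by $P_a$ to $s\ge0$, is a smooth deformation on
$B$. For any reducing transformation, $F_1-Z$ is a symmetry on the half-disc,
so $F^1_1=\big(s^{-1}\chi(t/s)+V(s)\big)u^1_x$ there. As $s\to0^-$, this
coefficient cannot stay bounded both on $t=\frac12$ and on $t=-\frac12$. So
there is no reducing transformation smooth on all of $B$.

\appendix
\section{Appendix: a linear system of Darboux type}

The following lemma is a linear case of a theorem of Darboux
\cite[Livre III, Chapitre I]{Dar}. We prove it by Picard iteration, as is done
in greater generality in \cite{BJK}, in order to have the solution on the whole
ball.

\begin{lem}\label{lem-darboux}
Let $B\subset\mathbb R^n$ be a ball centred at $y=0$. For $i\ne j$ let
$E_{ij}=\p_jV^i-G_{ij}(y,V)$, where $G_{ij}$ is smooth in $y\in B$ and affine in
$V$. Suppose that for every smooth $V$ and all distinct $i,j,l$, the expression
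$\p_lE_{ij}-\p_jE_{il}$ is a linear combination of the $E_{pq}$ with smooth
coefficients. Then the system $E_{ij}=0$ has a smooth solution on $B$.
\end{lem}

\begin{prf}
In the equations with first index $i$, let $y_t\in B$ denote the point obtained
from $y$ by multiplying all coordinates except $y^i$ by $t\in[0,1]$. Consider
\begin{equation}\label{volt}
V^i(y)=\int_0^1\sum_{j\ne i}y^j\,G_{ij}\big(y_t,V(y_t)\big)\,dt .
\end{equation}
With $|y|=\sum_j|y^j|$ we have
$\int_0^1\sum_{j\ne i}|y^j|\,e^{\mu|y_t|}dt\le\mu^{-1}e^{\mu|y|}$. On a smaller
closed concentric ball, give $C^r$ the norm
\[
\max_{|\alpha|\le r}\ \sup_y\ \nu^{|\alpha|}e^{-\mu|y|}\,|\p^\alpha V(y)|,
\qquad 0<\nu\le1 .
\]
The linear part of the right side of (\ref{volt}) has norm
$O(\mu^{-1}+\nu)$, where the term $\nu$ accounts for a derivative falling on the
factor $y^j$. It is a contraction for large $\mu$ and small $\nu$. So
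(\ref{volt}) has a unique continuous solution on $B$, and this solution is
smooth.

Evaluate (\ref{volt}) at $y_\tau$ and differentiate at $\tau=1$. This gives
$\sum_{l\ne i}y^lE_{il}=0$, and so $E_{ij}=-\sum_{l\ne i}y^l\p_jE_{il}$.
Consequently
\[
E_{ij}(y)=\int_0^1\frac d{dt}\big(tE_{ij}(y_t)\big)\,dt
=\int_0^1t\sum_{l\ne i,j}y^l\,(\p_lE_{ij}-\p_jE_{il})(y_t)\,dt .
\]
By the hypothesis, this is a homogeneous linear integral equation for $E$ of
the same type as (\ref{volt}). The same estimate with $r=0$ gives $E=0$.
\end{prf}

\end{document}
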